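\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}[Thm]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{No supersonic energy transport in multi-dimensional FPU-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no finite-energy solution of an FPU-lattice on $\Z^d$ with $d\geq2$ transports energy faster than sound. The lattice has nearest-neighbor interactions with the same stiffness in all coordinate directions. The size of the solution is arbitrary, and so is the anharmonic part of the single-well potentials. In particular, supersonic solitary waves and moving breathers can never be localized in all space directions. Both statements are false in one dimension.
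\end{abstract}

\noindent Keywords: \emph{multi-dimensional FPU-lattices, nonexistence of localized waves, complex dispersion relation, large-data asymptotics}

\smallskip
\noindent MSC (2020): 37K60, 37K40, 74J35, 32D15

{\scriptsize\tableofcontents}

\section{Introduction}

One-dimensional FPU chains can carry energy faster than sound for all times. Friesecke and Wattis \cite{FW94} constructed supersonic solitary waves for superquadratic potentials, and Friesecke and Pego \cite{FP99,FP04} showed that the near-sonic ones resemble KdV solitons and are asymptotically stable. The survey \cite{Vai22} describes the subsequent development.

The rigorous theory in two dimensions concerns plane waves. These were found along a lattice axis by Friesecke and Matthies \cite{FM03} and for general directions by Chen and Herrmann \cite{CH18}. A variational construction for a related lattice is given in \cite{CKBR26}, the KP-II approximation is justified in \cite{HP22,PS23}, and Yamazaki \cite{Yam26} recently proved the linear transverse stability of small plane waves in the scalar square lattice. All these waves extend infinitely far in the transverse direction and have infinite energy. This leaves a basic question: can a \emph{finite} amount of energy travel through a crystal in the way it travels through a chain?

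Simulations of planar lattices exhibit long-lived localized pulses, but it is unclear whether they approximate exact solutions, see \cite{MER98,BEL15}. Physically one expects a supersonic pulse to lose energy along a Mach cone. This does not rule out that the radiation cancels for special potentials, amplitudes or velocities. For the KP-II equation such cancellations were excluded by de Bouard and Saut \cite{dBS97} and by de Bouard and Martel \cite{dBM04}, whose virial identities rely on the particular form of that equation. We are not aware of a corresponding result for FPU-lattices. General bounds on the spreading of perturbations in anharmonic crystals, as in \cite{BM16}, do not single out the speed of sound.

In this paper we show that in the standard FPU-lattice the cancellation never occurs. We then deduce that the speed of sound limits the transport of energy in every finite-energy solution.

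\subsection{Setting of the problem}

Let $d\geq2$ and $N\geq1$, and let $e_1,\dots,e_d$ be the unit vectors in $\Z^d$. The displacements $q_n(t)\in\R^N$, $n\in\Z^d$, evolve according to
\begin{equation}\label{fpu}
\ddot q_n=\sum_{j=1}^d\big(\nabla V_j(r_{j,n})-\nabla V_j(r_{j,n-e_j})\big),\qquad r_{j,n}:=q_{n+e_j}-q_n .
\end{equation}
For $d=2$ and $N=1$ this is the lattice studied in \cite{PS23,Yam26}.

\begin{Ass}[harmonic part]\label{A1}
Each $V_j\in C^3(\R^N)$ satisfies $V_j(0)=0$, $\nabla V_j(0)=0$ and $\nabla^2V_j(0)=\mathrm{id}$.
\end{Ass}

The linearized lattice then has the dispersion relation
\[
\omega^2=D(k):=\sum_{j=1}^d(2-2\cos k_j),
\]
so the speed of sound equals $1$ in all directions. We write $p=\dot q$ and regard \eqref{fpu} as an ODE for $u=(r,p)$ in the closed subspace $\mathcal H$ of $\ell^2$ in which $r$ is a discrete gradient. We measure the local size of $u$ and its local energy by
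\[
U_n^2:=|p_n|^2+\tfrac12\sum_j\big(|r_{j,n}|^2+|r_{j,n-e_j}|^2\big),\qquad
h_n:=\tfrac12|p_n|^2+\tfrac12\sum_j\big(V_j(r_{j,n})+V_j(r_{j,n-e_j})\big),
\]
where $U_n\geq0$. The total energy $H=\sum_nh_n$ is conserved. The next condition is needed only for Theorem~\ref{T1}.

\begin{Ass}[single well]\label{A2}
We have $V_j(r)>0$ for $r\neq0$ and $V_j(r)\to\infty$ as $|r|\to\infty$.
\end{Ass}

It implies that all solutions in $\mathcal H$ are global, and that $C^{-1}U_n^2\leq h_n\leq CU_n^2$ with $C$ depending only on an upper bound for $H$.

\subsection{Proof strategy and main results}

\begin{Thm}[speed limit]\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, every solution of \eqref{fpu} in $\mathcal H$ satisfies
\begin{equation}\label{cone}
\lim_{|t|\to\infty}\ \sum_{|n|\geq(1+\delta)|t|}h_n(t)=0\qquad\text{for all }\delta>0 .
\end{equation}
Moreover, the speed limit is uniform for bounded energy: for all $E,\delta>0$ and every unit vector $\kappa$ we have
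\begin{equation}\label{unif}
\limsup_{T\to\infty}\ \sup_{H\leq E}\Big(\sum_{\kappa\cdot n\geq(1+2\delta)T}h_n(T)-\sum_{\kappa\cdot n\geq0}h_n(0)\Big)\leq0,
\end{equation}
where the supremum is taken over all solutions with energy at most $E$.
\end{Thm}

The theorem covers, for instance, the Toda potential and all single-well $\alpha+\beta$ potentials at every energy. The constant $1$ is already optimal for the harmonic lattice. The solitary waves in chains show that $d\geq2$ is necessary, and plane waves show that the energy must be finite. Theorem~\ref{T1} rests on the following result, which needs no sign, growth or convexity condition.

\begin{Thm}[rigidity]\label{T2}
Let Assumption \ref{A1} hold and let $u\in C^1(\R;\mathcal H)$ be a bounded solution of \eqref{fpu}. Suppose that there is a velocity $c\in\R^d$ with $|c|>1$ such that
\begin{equation}\label{loc}
\lim_{|t|\to\infty}\ \sum_{|n-ct|\geq\delta|t|}U_n(t)^2=0\qquad\text{for all }\delta>0 .
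\end{equation}
Then $u=0$.
\end{Thm}

Condition \eqref{loc} holds for any wave that stays localized near $ct$, whatever its direction and its internal dynamics. In particular, it holds for each solution in $\mathcal H$ with $u_{n+m}(t+T)=u_n(t)$, where $c=m/T$. Thus there are neither supersonic solitary waves nor supersonic moving breathers of finite energy.

The proof of Theorem \ref{T2} has three steps.
\begin{enumerate}
\item A supersonic wave outruns its tails and is therefore exponentially localized. Its decay rates form a convex set $\Omega\subset\R^d$, and the anharmonic forces decay with the rates in $2\Omega$.
\item The wave can fail to decay with a rate in $2\Omega$ only because of singularities on the complex dispersion surface. These spread along the solution sets of the resonance condition $\omega-c\cdot k=\mathrm{const}$, which have positive dimension for $d\geq2$. We follow them within $2\Omega$ towards smaller decay rates and reach a contradiction unless $\Omega$ is unbounded. This is the central step, and the factor $2$ is used in full.
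\item A Carleman estimate shows that superexponential decay forces $u=0$.
\end{enumerate}
Theorem \ref{T1} follows because a violation of \eqref{unif} produces an invariant measure which charges nontrivial solutions as in \eqref{loc}.

Several ideas are borrowed. The weighted energy estimate and the passage from rigidity to asymptotics follow Martel and Merle \cite{MM01}, see \cite{Miz09} for chains. Complex Fermi surfaces were used to exclude embedded eigenvalues of linear operators by Kuchment and Vainberg \cite{KV00} and, on lattices, in \cite{IM14,AIM24}. The improvement of decay rates and the convex set $\Omega$ go back to \cite{FH82,HS17}. Carleman estimates on lattices appear in \cite{FV17}, and our invariant measures are related to the compactification in \cite{MV16}.

The second step uses the explicit form of $D$. Lattices with unequal stiffnesses or diagonal springs, including the three examples in \cite{CH18}, are therefore not covered. We also make no claim about subsonic waves.

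We prove Theorem \ref{T2} in \S\ref{S2}, where \S\ref{S21} contains the first step, \S\ref{S22}--\S\ref{S24} the second, and \S\ref{S25} the third. Theorem \ref{T1} is derived in \S\ref{S3}.

\section{Rigidity of supersonic waves}\label{S2}

Throughout this section $u$ and $c$ are as in Theorem \ref{T2}, and constants may depend on both. Permuting and reflecting the coordinates preserves Assumption \ref{A1}, so we may assume
\[
c_1\geq c_2\geq0,\qquad c_1>0 .
\]
A function of $t$ is called \emph{subexponential} if it is $O(e^{\eps|t|})$ for every $\eps>0$.

\subsection{Energy balance and exponential localization}\label{S21}

Equation \eqref{fpu} gives $\dot h_n=\sum_j(f_{j,n-e_j}-f_{j,n})$ with $f_{j,n}=-\frac12\nabla V_j(r_{j,n})\cdot(p_n+p_{n+e_j})$. We define the energy current $J_n\in\R^d$ by
\[
J_{j,n}:=-\tfrac12\,p_n\cdot\big(\nabla V_j(r_{j,n})+\nabla V_j(r_{j,n-e_j})\big).
\]
For every bounded solution and every smooth weight $\phi(y,t)$ that is bounded along with its derivatives, summation by parts yields
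\begin{equation}\label{bal}
\frac{d}{dt}\sum_n\phi\, h_n=\sum_n\big(\partial_t\phi\,h_n+\nabla\phi\cdot J_n\big)+O\Big(\sum_nU_n^2\max_{|y-n|\leq1}|\nabla^2\phi(y,t)|\Big).
\end{equation}
Assumption \ref{A1} implies $h_n=\frac12U_n^2+O(U_n^3)$ and $|J_n|\leq\frac12U_n^2+O(U_n^3)$. For each $v>1$ there is hence some $\rho_0>0$ such that
\begin{equation}\label{small}
h_n\geq\tfrac14U_n^2\quad\text{and}\quad|J_n|-vh_n\leq-\tfrac14(v-1)U_n^2\qquad\text{if }U_n\leq\rho_0 .
\end{equation}

\begin{Lem}[exponential localization]\label{Lloc}
After subtracting a constant from $q$, there is $\eta_0>0$ such that $\sum_ne^{2\eta_0|n-ct|}\big(|q_n(t)|^2+|p_n(t)|^2\big)$ is subexponential.
\end{Lem}

\begin{proof}
\underline{Weighted energy}: Fix a unit vector $\kappa$ and a number $v$ with $1<v<\kappa\cdot c$, and let $0<\delta<\frac12(\kappa\cdot c-v)$. We call a site large if $U_n>\rho_0$. By \eqref{loc} and the continuity of $u$, the large sites at time $t'$ satisfy $|n-ct'|\leq\delta|t'|+C_\delta$. For $t\in\R$, $z>0$ and $t'\leq t$ we set
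\[
I(t'):=\sum_n\varphi\big(\kappa\cdot(n-ct)+v(t-t')-z\big)\,h_n(t'),\qquad\varphi(y):=\frac1{1+e^{-\gamma y}} .
\]
We have $|\varphi''(y')|\leq\gamma e^\gamma\varphi'(y)$ for $|y-y'|\leq1$. By \eqref{bal} and \eqref{small} we can thus fix $\gamma>0$, independently of $\delta$, $t$ and $z$, such that only large sites contribute positively to $\dot I$.

For $|n-ct'|\leq\delta|t'|+C_\delta$ the argument of $\varphi$ is at most
\[
-\tfrac12(\kappa\cdot c-v)(t-t')+\delta|t|+C_\delta-z .
\]
Since $\varphi(y)\leq e^{\gamma y}$ and $\varphi'(y)\leq\gamma e^{\gamma y}$, this has two consequences. First, $I(t')\to0$ as $t'\to-\infty$ by \eqref{loc}. Secondly, integrating the bound for $\dot I$ gives $I(t)\leq C_\delta e^{\gamma(\delta|t|-z)}$. The large sites contribute at most the same amount to the weighted sums of $|h_n(t)|$ and $U_n(t)^2$, so \eqref{small} implies
\[
\sum_n\varphi\big(\kappa\cdot(n-ct)-z\big)U_n(t)^2\leq C_\delta e^{\gamma(\delta|t|-z)} .
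\]
Multiplying by $e^{\gamma z}$ and letting $z\to\infty$, we find that $\sum_ne^{\gamma\kappa\cdot(n-ct)}U_n(t)^2$ is subexponential. Time reversal gives the same result with $-\kappa$. The admissible vectors $\kappa$ span $\R^d$, so $\sum_ne^{\gamma'|n-ct|}U_n(t)^2$ is subexponential for some $\gamma'>0$.

\underline{Displacements}: Consider the lattice cubes of radius $R$ and $R+1$ around a site nearest to $ct$. As $d\geq2$, any two sites on their boundaries are joined within these boundaries by a path of length $O(R)$. Hence $q_n(t)$ converges to some $q_\infty(t)$ as $|n|\to\infty$, and $q_n-q_\infty$ obeys the claimed bound for small $\eta_0$. The limit is constant because $q_n(t)-q_n(0)=\int_0^tp_n\to0$ as $|n|\to\infty$.
\end{proof}

\subsection{Reformulation on the complex dispersion surface}\label{S22}

Let $\Omega$ be the interior of the set of all $a\in\R^d$ for which the $\ell^2$-norm of $e^{a\cdot(n-ct)}(q_n(t),p_n(t))$ is subexponential. This set is convex by H\"older's inequality and contains the ball $|a|<\eta_0$. In particular, $\overline\Omega\subset2\Omega$. With the discrete Laplacian $\Delta$ we write \eqref{fpu} as
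\begin{equation}\label{F}
\ddot q-\Delta q=F,\qquad|F_n|\leq C\sum_{|m-n|\leq1}|q_m|^2,
\end{equation}
where the estimate holds because $r$ is bounded.

The Fourier transform $\hat q(k,t)=\sum_nq_n(t)e^{-ik\cdot n}$ is holomorphic for $a:=\im k\in\Omega$ and solves
\begin{equation}\label{ode}
\partial_t^2\hat q+D(k)\hat q=\hat F .
\end{equation}
By \eqref{F}, the function $\hat F$ is holomorphic for $a\in2\Omega$ and satisfies, locally uniformly in $a$,
\begin{equation}\label{Fhat}
|\hat F(k,t)|\leq C_\eps e^{a\cdot ct+\eps|t|}\qquad\text{for all }\eps>0 .
\end{equation}
We introduce the dispersion surface and the Doppler-shifted frequency by
\[
\mathcal S:=\{(k,\omega)\in\C^d\times\C:\ \omega^2=D(k)\},\qquad\theta:=\omega-c\cdot k,
\]
and say that $(k,\omega)$ lies \emph{over} $a=\im k$. Since $\nabla D$ vanishes only for real $k$, the surface is smooth over every $a\neq0$.

Over $\Omega$ we define the holomorphic function $G(k,\omega):=\hat p(k,0)-i\omega\hat q(k,0)$ on $\mathcal S$. Equation \eqref{ode} gives
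\begin{equation}\label{duh}
(\partial_t\hat q-i\omega\hat q)\,e^{i\omega t}=G+\int_0^t\hat F(k,t')e^{i\omega t'}dt' .
\end{equation}
The left hand side is $O(e^{-t\im\theta+\eps|t|})$, and therefore
\begin{equation}\label{G}
G=-\int_0^\infty\hat Fe^{i\omega t}dt\quad\text{if }\im\theta>0,\qquad
G=\int_{-\infty}^0\hat Fe^{i\omega t}dt\quad\text{if }\im\theta<0 .
\end{equation}
By \eqref{Fhat}, these formulas define $G$ as a holomorphic function at all points over $2\Omega$ with $\im\theta\neq0$.

The \emph{singular set} $Z$ consists of those points of $\mathcal S$ over $2\Omega$ near which $G$ has no holomorphic extension. It is relatively closed and $2\pi$-periodic in $\re k$. It is contained in $\{\im\theta=0\}$ and has no point over $\Omega$.

\begin{Lem}[boundary of $\Omega$]\label{Lbd}
Over each point of $\partial\Omega$ there is a point of $Z$.
\end{Lem}

\begin{proof}
Otherwise, periodicity and compactness provide a ball $B\subset2\Omega\setminus\{0\}$ around a boundary point such that $G$ is holomorphic over $B$. Splitting $G$ into its even and odd parts with respect to $\omega$ gives $G=G_1(k)-i\omega G_0(k)$. The functions $G_0$ and $G_1$ are periodic and holomorphic for $\im k\in B$. This includes the zeros of $D$, where $\nabla D\neq0$ and $\omega$ is one of the local coordinates on $\mathcal S$. Solving \eqref{ode} with initial data $G_0,G_1$ extends $\hat q(\cdot,t)$ holomorphically to $\im k\in B$. The Fourier coefficients of the extension are still the $q_n(t)$, and \eqref{duh} remains valid.

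Let $\eps>0$. If $|\im\theta|\leq2\eps$, we estimate \eqref{duh} directly by means of \eqref{Fhat}. If $|\im\theta|\geq2\eps$, we first use \eqref{G} to write its right hand side as an integral from $t$ to $\pm\infty$. In both cases we get
\[
|e^{ic\cdot kt}(\partial_t\hat q-i\omega\hat q)|\leq C_\eps e^{3\eps|t|}
\]
locally uniformly over $B$. Using both signs of $\omega$, we obtain the same bound for $e^{ic\cdot kt}\partial_t\hat q$ and $e^{ic\cdot kt}\omega\hat q$. The factor $\omega$ is removed by the maximum principle on small discs whose boundaries avoid $\{D=0\}$. Parseval's identity now gives $B\subset\Omega$, a contradiction.
\end{proof}

\subsection{Propagation of singularities}\label{S23}

A \emph{leaf} is a level set of $\theta$ on $\mathcal S$ with real value. We identify it with the hypersurface
\[
P(k):=D(k)-(\theta+c\cdot k)^2=0,\qquad\text{where}\quad\tfrac12\partial_jP=E_j:=\sin k_j-c_j\omega .
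\]
A point with non-real $k$ is critical for $\theta$ if and only if all $E_j$ vanish. In this case $|\cos k_j|\leq1+|c_j\omega|$, so $\omega^2=D(k)$ bounds $\omega$. In the variables $(e^{ik_j},\omega)$ the common zeros of the $E_j$ on $\mathcal S$ thus form a compact algebraic set. Consequently, the critical points are isolated.

\begin{Lem}[$Z$ consists of leaves]\label{Lleaf}
Let $z\in Z$.
\begin{enumerate}
\item If $z$ is not critical, then $Z$ contains a neighborhood of $z$ in its leaf.
\item In any case, $Z$ contains an irreducible germ of a complex curve through $z$ which lies in the leaf and along which $k_3,\dots,k_d$ are constant.
\end{enumerate}
\end{Lem}

\begin{proof}
\underline{Non-critical points}: We use Hartogs' classical argument. Choose coordinates $(\zeta,\theta)$ near $z$, with $\zeta$ in a ball $B\subset\C^{d-1}$ and $|\theta-\theta_0|<3\eps$, where $\theta_0=\theta(z)$. Suppose that $(\zeta_0,\theta_0)\notin Z$ for some $\zeta_0\in B$. We expand
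\[
G=\sum_lg_l(\zeta)(\theta-\theta_0-i\eps)^l .
\]
For every $\eps_1<\eps$ we have $|g_l|\leq C_{\eps_1}\eps_1^{-l}$ locally uniformly in $B$. Near $\zeta_0$ we have $|g_l|\leq C\eps_2^{-l}$ for some $\eps_2>\eps$. On any smaller concentric ball $B'\ni\zeta_0$, the two-constants theorem gives
\[
|g_l|\leq C'_{\eps_1}\big(\eps_1^{1-\beta}\eps_2^{\beta}\big)^{-l}
\]
with some $\beta>0$ independent of $\eps_1$. For $\eps_1$ close to $\eps$ the bracket exceeds $\eps$. Hence $G$ extends from $\im\theta>0$ to a neighborhood of $B'\times\{\theta_0\}$, and in the same way it extends from $\im\theta<0$. The two extensions agree near $(\zeta_0,\theta_0)$ and thus on a connected neighborhood of $B'\times\{\theta_0\}$. This gives $z\notin Z$, a contradiction.

\underline{Critical points}: We claim that a critical point $z\in Z$ is not isolated in the intersection of $Z$ with its leaf. Otherwise we choose a small closed coordinate ball around $z$ that contains no other point of this intersection and no other critical point. By compactness, $Z$ has no point on the boundary sphere with $\theta$ close to $\theta_0$. Inside the ball, each component of a nearby leaf is a complex manifold of positive dimension and hence accumulates at the sphere. By the first part it is disjoint from $Z$. So $z$ is isolated in $Z$, and this is impossible because isolated singularities are removable for $d\geq2$.

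By the first part, $Z$ therefore contains an irreducible component of the germ of the leaf at $z$, and this is also true at non-critical points. The component has dimension $d-1$, so its intersection with the plane $k_3,\dots,k_d=\mathrm{const}$ through $z$ contains a curve.
\end{proof}

\subsection{Descent along the leaves}\label{S24}

We set $\lambda:=c_2/c_1\in[0,1]$ and study the points of $Z$ over the planar sector
\[
\mathcal C:=\{a=(-\alpha,s,0,\dots,0):\ 0\leq\alpha\leq\lambda s,\ s\geq0\}.
\]
We call $s$ the \emph{height}, the edge $\alpha=0$ the \emph{axis}, and the edge $\alpha=\lambda s$ the \emph{ray}. For such points we have $s>0$ and write
\[
k_1=x_1-i\alpha,\quad k_2=x_2+is,\quad k_j=x_j\ \ (j\geq3),\quad X_j=\cos x_j,\quad Y_j=\sin x_j,\quad w=\re\omega .
\]
Since $\theta$ is real, $\im\omega=c_2s-c_1\alpha$. The equation $\omega^2=D(k)$ reads
\begin{align}
w^2-(\im\omega)^2&=4-2X_1\cosh\alpha-2X_2\cosh s+\sum_{j\geq3}(2-2X_j),\label{re}\\
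w\im\omega&=Y_2\sinh s-Y_1\sinh\alpha .\label{im}
\end{align}
If $E_2\neq0$, the leaf is locally a graph $k_2=K(k_1,k_3,\dots,k_d)$ with slopes $m_j:=\partial_jK=-E_j/E_2$. By Lemma \ref{Lleaf} this local graph belongs to $Z$.

\begin{Lem}[points over the axis]\label{Laxis}
Suppose that $z\in Z$ has minimal height among the points of $Z$ over the axis. Then $X_2>0$. If $\lambda>0$, then $Z$ contains a point over $\mathcal C$ with smaller height and $X_2>0$.
\end{Lem}

\begin{proof}
We abbreviate
\[
X:=X_2,\qquad\sigma:=\frac{\sinh s}s,\qquad A:=\frac{c_2^2}\sigma,\qquad B:=A\,s\coth s\geq A,\qquad M:=\sum_{j\neq2}Y_j^2 .
\]
Equations \eqref{re} and \eqref{im}, combined with $2-2X_j\geq Y_j^2$, give
\begin{equation}\label{ax}
w^2\geq M+g,\qquad g:=2+c_2^2s^2-2X\cosh s,\qquad c_2w=\sigma Y_2 .
\end{equation}
It follows that
\[
E_2=c_2w(s\coth s-1)+i(X-A)\sinh s .
\]
If $E_2=0$, then $c_2w=0$, so $Y_2=0$, $X=A=1$ and $w=0$. This contradicts \eqref{ax}, because then $g=2+s\sinh s-2\cosh s>0$. Hence $E_2\neq0$.

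\underline{First-order condition}: Varying the real numbers $x_j$ with $j\neq2$ shows that all $m_j$ are real. The imaginary and real parts of $E_j=-m_jE_2$ yield
\begin{equation}\label{ax1}
c_jc_2s=m_j(X-A)\sinh s,\qquad(X-A)Y_j=(X-B)\,c_jw\qquad(j\neq2).
\end{equation}
We have $X\neq A$. For $c_2>0$ this follows from \eqref{ax1} with $j=1$, and for $c_2=0$ from $Y_2=0$ and $A=0$.

\underline{Exclusion of $X<A$}: Suppose $X<A$ and set $\beta:=(A-X)/(B-X)\in(0,1]$. Then $c_jw=\beta Y_j$ for $j\neq2$, and $c_2\leq c_1$ implies
\[
|c|^2w^2=\beta^2M+c_2^2w^2,\qquad c_2^2w^2\leq\beta^2\min\{1,M\}.
\]
If $X\leq0$, then $g\geq2$ and we get $|c|^2w^2\leq M+1<w^2$.

If $0<X<A$, then $c_2^2s^2>Xs\sinh s$. Using $2\cosh s-s\sinh s\leq2$ we find
\[
g>2(1-X)\geq Y_2^2=c_2^2w^2\sigma^{-2},
\]
and hence
\[
|c|^2w^2-w^2<(\beta^2-1)M+(1-\sigma^{-2})c_2^2w^2\leq\big(\beta^2(2-\sigma^{-2})-1\big)M .
\]
The right hand side is not positive. Indeed, $\beta\leq A/B$ and $\sigma^{-2}\geq e^{-s^2/3}\geq1-s^2/3$ give
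\[
\beta^{-2}\geq s^2\coth^2s=s^2+\sigma^{-2}\geq2-\sigma^{-2}.
\]
In both cases $|c|^2w^2<w^2$, which contradicts $|c|>1$.

\underline{Conclusion}: We have shown $X>A\geq0$. For $\lambda>0$, \eqref{ax1} gives $m_1>0$. Replacing $k_1$ by $k_1-i\eps$ with small $\eps>0$ then moves the point into the sector and lowers its height.
\end{proof}

\begin{Lem}[points over the ray]\label{Lray}
Let $z\in Z$ lie over a point $a$ of the ray.
\begin{enumerate}
\item If $X_2\geq0$, then $Z$ contains a point over the ray with smaller height and $X_2\geq0$.
\item If $a\in\partial\Omega$, then the line $a+\R(1,m,0,\dots,0)$ does not meet $\Omega$ for some $m\in[-\lambda,\lambda]$.
\end{enumerate}
\end{Lem}

\begin{proof}
\underline{Preliminaries}: Over the ray $\omega=w$ is real, and \eqref{im} gives
\begin{equation}\label{rho}
Y_2=\rho Y_1,\qquad\rho:=\frac{\sinh\alpha}{\sinh s}\leq\lambda,\qquad\text{hence}\quad|X_1|\leq|X_2| .
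\end{equation}
Moreover, $\im E_1=-X_1\sinh\alpha$ and $\im E_2=X_2\sinh s$.

Suppose $X_2\neq0$. Then $E_2\neq0$, and we write $m:=m_1$. If $m$ is not real, then $k_1\mapsto(\im k_1,\im K)$ is a local diffeomorphism. In this case $Z$ contains points close to $z$ over the ray with smaller height. If $m$ is real, the imaginary part of $E_1+mE_2=0$ shows
\begin{equation}\label{m}
m=\rho X_1/X_2,\qquad|m|\leq\lambda .
\end{equation}

\underline{The first claim implies the second}: Let $a\in\partial\Omega$. The points of the ray below $a$ belong to $\Omega$, so $X_2<0$ and $m$ is real. Replacing $k_1$ by $k_1+i\eps$, we find points of $Z$ over $a+\eps(1,m,0,\dots,0)+o(\eps)$ for both signs of $\eps$. These do not belong to $\Omega$. As $\Omega$ is open and convex, the line misses $\Omega$.

From now on let $X_2\geq0$.

\underline{Exceptional points}: Suppose that $\lambda=1$ and $x_1+x_2\equiv\pi$ modulo $2\pi$. Consider the complex line through $z$ on which $k_1+k_2$ and $k_3,\dots,k_d$ are constant. It lies in the leaf, because $\cos k_1+\cos k_2=0$ and $c\cdot k$ is constant on it. If $Z$ contains the germ of this line, then $(k_1+i\eps,k_2-i\eps)$ provides the desired point.

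Otherwise $z$ is critical by Lemma \ref{Lleaf}, so $X_1=X_2=0$ and $Y_1=Y_2=:Y=\pm1$. In terms of the increments $y_1,y_2$ of $k_1,k_2$, the quadratic part of $P$ equals
\[
(y_1+y_2)\big(iY(y_1-y_2)\sinh s-c_1^2(y_1+y_2)\big).
\]
The curve $P=0$ in the $(k_1,k_2)$-plane thus has two smooth branches, and by Lemma \ref{Lleaf} the second one lies in $Z$. It is parametrized by $\zeta=y_1+y_2$ and satisfies
\[
y_2=\tfrac12\big(1+iYc_1^2/\sinh s\big)\zeta+O(\zeta^2).
\]
For $\zeta=-Y\eps$ with small $\eps>0$ we obtain a point over the ray with smaller height and $X_2>0$.

\underline{First-order condition}: Now let $z$ be non-exceptional, and suppose that the first claim fails. By \eqref{rho} we have $X_2>0$. Therefore $m$ is real, and \eqref{m} gives $1+\lambda m>0$, since equality occurs only at exceptional points. The equation
\[
s=\im K(x_1-i\lambda s,x_3,\dots,x_d)
\]
thus determines $s$ as a smooth function of $(x_1,x_3,\dots,x_d)$, and this function has a local minimum at $z$. Hence all $m_j$ are real. For $j\geq3$ the number $E_j$ is real while $E_2$ is not, so
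\begin{equation}\label{j3}
m_j=0,\qquad Y_j=c_jw\qquad(j\geq3).
\end{equation}

\underline{Second-order condition}: Let $y\in\R^d$ with $y_2=my_1$. We differentiate twice in the direction $(y_1,y_3,\dots,y_d)$ and use $P=0$ to obtain
\[
0\leq(1+\lambda m)s''=\im K''=-\im\frac{\mathcal Q}{E_2},\qquad\mathcal Q:=\sum_jy_j^2\cos k_j-(c\cdot y)^2 .
\]
This means $\re\mathcal Q\,\im E_2\geq\im\mathcal Q\,\re E_2$. From \eqref{rho} and the real part of $E_1+mE_2=0$ we compute
\[
\im\mathcal Q=(1-m^2)\,y_1^2\rho Y_1\sinh s,\qquad
\re E_2=\frac{Y_1\cosh\alpha}{1+\lambda m}\Big(\frac{\tanh\alpha}{\tanh s}-\lambda\Big).
\]
The last bracket is nonnegative because $\tanh$ is concave on $[0,\infty)$. Hence $\im\mathcal Q\,\re E_2\geq0$, and so $\re\mathcal Q\geq0$. With
\[
R_1:=X_1\cosh\alpha,\qquad R_2:=X_2\cosh s,\qquad W:=R_1+m^2R_2
\]
this reads
\begin{equation}\label{second}
Wy_1^2+\sum_{j\geq3}X_jy_j^2\geq\Big(c_1(1+\lambda m)y_1+\sum_{j\geq3}c_jy_j\Big)^2\qquad\text{for all real }y_1,y_3,\dots,y_d .
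\end{equation}

\underline{Bound for $W$}: Inequality \eqref{second} implies $X_j\geq0$ for $j\geq3$. We test it with $y_1=0$ and $y_j=t_jc_j$, where $t_j:=2/(1+X_j)$. Since $X_jt_j\leq1$, we get $\sum_{j\geq3}t_jc_j^2\leq1$. By \eqref{j3} we have $2-2X_j=t_jc_j^2w^2$, so \eqref{re} yields
\[
R_1+R_2\leq2 .
\]
We claim that
\begin{equation}\label{W}
W\leq\frac{(1+\lambda m)^2}{1+\lambda^2}.
\end{equation}
For $\lambda=0$ this is just $X_1\leq1$. For $\lambda>0$ we set $\xi:=R_1/R_2\in[-1,1]$, so that $m=\xi\tanh\alpha/\tanh s$ and $W=R_2(\xi+m^2)$. If $\xi\leq0$, then $W\leq R_2(\xi+\xi^2)\leq0$. If $\xi>0$, then $\lambda\xi\leq m\leq\lambda$ and $R_2\leq2/(1+\xi)$. Therefore
\[
W\leq\frac{2(\xi+m^2)}{1+\xi}\leq\frac{2m(1+\lambda m)}{\lambda+m}\leq\frac{(1+\lambda m)^2}{1+\lambda^2}.
\]
Here the middle step uses that the first fraction increases with $\xi$, and the last one is equivalent to $(\lambda-m)(1-\lambda m)\geq0$.

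\underline{Derivation of the contradiction}: We test \eqref{second} with $y_1=c_1(1+\lambda^2)/(1+\lambda m)$ and $y_j=c_j$ for $j\geq3$. The right hand side equals $|c|^4$, while the left hand side is at most $|c|^2$ by \eqref{W}. This contradicts $|c|>1$.
\end{proof}

\begin{Thm}[superexponential decay]\label{Tsup}
The set $\Omega$ contains $se_2$ for all $s\geq0$.
\end{Thm}

\begin{proof}
Let $s_1$ and $s_0$ be the suprema of the height on the intersections of $\Omega$ with the axis and the ray, respectively, and suppose $s_1<\infty$. By Lemma \ref{Lbd} there is a point of $Z$ over $s_1e_2$, and Lemma \ref{Laxis} applies to it. For $\lambda=0$ the axis and the ray coincide, so the first part of Lemma \ref{Lray} gives a contradiction. We may thus assume $\lambda>0$.

\underline{The relevant triangle lies in $2\Omega$}: If $s_0<\infty$, then Lemmas \ref{Lbd} and \ref{Lray} provide a line through $s_0(-\lambda,1,0,\dots,0)$ that misses $\Omega$. It meets the axis at height $(1+\lambda m)s_0$. In any case we therefore have
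\[
s_1\leq2s_0 ,
\]
and by convexity all points of $\mathcal C$ with height less than $s_1$ belong to $2\Omega$.

\underline{A lowest point}: Lemma \ref{Laxis} provides a point of $Z$ over $\mathcal C$ with $X_2>0$ and height $s_2<s_1$. The set of all points of $Z$ over $\mathcal C$ with $X_2\geq0$ and $s\leq s_2$ is hence nonempty. It is compact modulo periodicity, since the corresponding closed triangle lies in $2\Omega$. Let $z$ be a point of minimal height in this set.

The point $z$ does not lie over the axis because $s_2<s_1$, and it does not lie over the ray by Lemma \ref{Lray}. Thus $0<\alpha<\lambda s$. On the curve from the second part of Lemma \ref{Lleaf} the function $k_2$ is not constant, because $P$ does not vanish identically as a function of $k_1$. By the open mapping theorem the curve contains points arbitrarily close to $z$ with the same $x_2$ and smaller $s$. They lie over $\mathcal C$, which contradicts the choice of $z$.
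\end{proof}

\subsection{Unique continuation}\label{S25}

The final step uses the weight
\[
\ell(n,t):=n_2-c_2t-\tfrac14|n_1| .
\]
Its last term localizes in time, because the wave moves in the $n_1$-direction. We denote the norm of $L^2(\Z^d\times\R)$ by $\|\cdot\|$.

\begin{Lem}[Carleman estimate]\label{Lcar}
Let $\eta>0$. There are constants $C$ and $\tau_0$ such that
\[
e^\tau\big\|e^{\tau\ell+\eta|n_2|}q\big\|\leq C\big\|e^{\tau\ell+2\eta|n_2|}(\ddot q-\Delta q)\big\|
\]
holds for all $\tau\geq\tau_0$ and all $q$ for which $e^{\tau\ell+2\eta|n_2|}(q,\dot q,\ddot q)$ is square integrable.
\end{Lem}

\begin{proof}
The functions $g=e^{\tau\ell}q$ and $f=e^{\tau\ell}(\ddot q-\Delta q)$ satisfy
\[
(\partial_t+\tau c_2)^2g-e^\tau Sg-\mathcal Rg=f,\qquad(Sg)_n:=g_{n-e_2},
\]
where the operator $\mathcal R$ does not depend on $t$. For $|\mu|\leq2\eta$ let $|\cdot|_\mu$ be the $\ell^2$-norm with weight $e^{\mu n_2}$. Then $|Sg|_\mu=e^\mu|g|_\mu$ and $|\mathcal Rg|_\mu\leq Ce^{\tau/4}|g|_\mu$. The Fourier transforms in time, evaluated at the frequency $\nu$, hence satisfy
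\[
|\tilde f(\nu)|_\mu\geq\Big(\big|\,|i\nu+\tau c_2|^2-e^{\tau+\mu}\big|-Ce^{\tau/4}\Big)|\tilde g(\nu)|_\mu .
\]
For large $\tau$ and each $\nu$, the bracket is at least $e^\tau/C$ for some $\mu_+\in\{\eta,2\eta\}$ and for some $\mu_-\in\{-\eta,-2\eta\}$. Since
\[
e^{\eta|n_2|}\leq e^{\mu_+n_2}+e^{\mu_-n_2}\leq2e^{2\eta|n_2|},
\]
the claim follows from Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\underline{Finiteness of the norms}: By Theorem \ref{Tsup} and convexity, $\Omega$ contains the ball of radius $\eta_0/2$ around every $\tau e_2$ with $\tau\geq0$. Hence there is $\eta_1\in(0,\eta_0)$, independent of $\tau$, such that $e^{\tau(n_2-c_2t)+\eta_1|n-ct|}(q,p)$ has a subexponential $\ell^2$-norm. With $R:=|n_1|+|n-ct|$ we have $c_1|t|\leq R$ and $|n_2|\leq2R$. We fix $\eta:=\eta_1/20$ and obtain, for $\tau\geq4\eta_1$,
\[
e^{\tau\ell+2\eta|n_2|}\leq e^{\tau(n_2-c_2t)+\eta_1|n-ct|}\,e^{-\eta_1c_1|t|/2}.
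\]
Therefore $q$, $p$ and $|q|^2$ are square integrable with this weight, and so is $\ddot q$ by \eqref{F}.

\underline{Vanishing in a wedge}: The weight changes by a factor of at most $Ce^\tau$ between neighboring sites. Lemma \ref{Lcar} and \eqref{F} thus give
\begin{equation}\label{absorb}
\big\|e^{\tau\ell+\eta|n_2|}q\big\|\leq C\big\|e^{\tau\ell+2\eta|n_2|}|q|^2\big\|
\end{equation}
for all $\tau\geq\tau_0$, where we may assume $\tau_0\geq4\eta_1$ and where $C$ is independent of $\tau$.

If $\ell\geq L\geq0$, then $|n-ct|\geq L+|n_1|/4$ and hence $R\leq5|n-ct|$. On this set Lemma \ref{Lloc} implies $e^{\eta|n_2|}|q_n(t)|\leq Ce^{-\eta_0L/4}$. For large $L$ the contribution of $\{\ell>L\}$ to the right hand side of \eqref{absorb} can therefore be absorbed on the left. On the remaining set we use $e^{\tau\ell}\leq e^{(\tau-\tau_0)L}e^{\tau_0\ell}$. This shows that $\|e^{\tau(\ell-L)}q\|$ stays bounded as $\tau\to\infty$, so $q=0$ on $\{\ell>L\}$.

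\underline{Concluding arguments}: Suppose that $q=0$ on $\{\ell>L\}$ for some $L\in\R$, and fix $n$. The set $I:=\{t:\ell(n,t)>L+\frac14\}$ is empty or an interval that is unbounded from below. For $t\in I$ the displacement vanishes at $n$ and at all its neighbors except possibly $n-e_2$. Equation \eqref{fpu} therefore reduces to
\[
\nabla V_2\big(-q_{n-e_2}(t)\big)=0\qquad(t\in I).
\]
The origin is an isolated zero of $\nabla V_2$, and $q_{n-e_2}(t)\to0$ as $t\to-\infty$ by Lemma \ref{Lloc}. By continuity, $q_{n-e_2}$ vanishes on $I$. This means $q=0$ on $\{\ell>L-\frac34\}$, and induction gives $q=0$ everywhere.
\end{proof}

\section{Application to arbitrary solutions}\label{S3}

We now impose Assumption \ref{A2} as well, fix $E>0$, and equip $\mathcal X:=\{u\in\mathcal H:H(u)\leq E\}$ with the topology of pointwise convergence. By Fatou's lemma, $\mathcal X$ is a compact metrizable space. The flow $\Phi_t$ of \eqref{fpu} is continuous on $\mathcal X$, by Gronwall's inequality in $\ell^\infty$ with weight $e^{-|n|}$. It commutes with the shifts $(S_nu)_m:=u_{m+n}$.

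The space $\mathcal X_*:=\mathcal X\setminus\{0\}$ is locally compact, and each compact subset is covered by finitely many sets $\{U_m>\rho\}$ with $\rho>0$. The energy bound therefore implies
\begin{equation}\label{count}
\sup_{u\in\mathcal X_*}\sum_n|f(S_nu)|<\infty\qquad\text{for all }f\in C_c(\mathcal X_*).
\end{equation}

\begin{Lem}[subsonic mean current]\label{Lmeas}
Let $\mu$ be a Radon measure on $\mathcal X_*$ that is invariant under the flow and the shifts and satisfies $\int h_0\,d\mu<\infty$. Then $\int(\kappa\cdot J_0-h_0)\,d\mu\leq0$ for every unit vector $\kappa$.
\end{Lem}

\begin{proof}
\underline{Factoring out the shifts}: For $u\in\mathcal X_*$ let $\xi(u)$ be the lexicographically first site at which $U_n$ is maximal. The shifts of the Borel set $\mathcal Y:=\{\xi=0\}$ partition $\mathcal X_*$. The formula
\[
\Psi_tu:=S_{\xi(\Phi_tu)}\Phi_tu
\]
defines a measurable flow on $\mathcal Y$. It preserves $\mu|_{\mathcal Y}$, because $\Psi_t$ is bijective and coincides piecewise with the measure-preserving maps $S_n\Phi_t$. With the total current $J:=\sum_nJ_n$ we have
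\[
\int_{\mathcal Y}H\,d\mu=\int_{\mathcal X_*}h_0\,d\mu<\infty,\qquad\int_{\mathcal Y}J\,d\mu=\int_{\mathcal X_*}J_0\,d\mu .
\]
In particular, $H\,d\mu$ is a finite invariant measure on $\mathcal Y$.

\underline{Choice of an orbit}: Let $H_R:=\sum_{|n-\xi|>R}h_n$ for $R\in\mathbb N$. We apply Birkhoff's ergodic theorem to the bounded functions $J/H$ and $H_R/H$. For almost every $u$ their time averages converge to limits $c(u)$ and $\eps_R(u)$, which are the same for $t\to+\infty$ and $t\to-\infty$. The limits $\eps_R(u)$ decrease in $R$, and $\int_{\mathcal Y}\eps_RH\,d\mu=\int_{\mathcal Y}H_R\,d\mu\to0$. Hence $\eps_R(u)\to0$ almost everywhere. Furthermore,
\[
\int_{\mathcal Y}(\kappa\cdot c-1)H\,d\mu=\int_{\mathcal X_*}(\kappa\cdot J_0-h_0)\,d\mu .
\]
If the lemma fails, we thus find a solution $u\neq0$ with $\eps_R\to0$ and $|c|>1$. We show that it satisfies \eqref{loc}, which contradicts Theorem \ref{T2}.

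\underline{Localization}: Let $\chi:\R^d\to[0,1]$ be smooth with $\chi=0$ near the origin and $\chi(y)=1$ for $|y|\geq\delta$. For large $T$ we set
\[
I(t):=\sum_n\chi\Big(\frac{n-ct}T\Big)h_n(t),\qquad A(t):=\frac1H\sum_n\nabla\chi\Big(\frac{n-ct}T\Big)h_n(t).
\]
By \eqref{bal} we have $|A|\leq C$ and $|\dot A|\leq C/T$. At all sites with $|n-\xi(u(t))|\leq R$, the vector $\nabla\chi((n-ct)/T)$ differs from $A(t)$ by at most $C(R/T+H_R(t))$. Another application of \eqref{bal} therefore gives
\[
\dot I=\frac1T\,A\cdot(J-cH)+O\Big(\frac{H_R(t)}T+\frac R{T^2}\Big).
\]
Since $\int_0^t(J-cH)\,dt'=o(|t|)$, an integration by parts shows that the first term contributes $o(1)$ to $I(\pm T)-I(0)$ as $T\to\infty$. Moreover, $I(0)\to0$ by dominated convergence. We conclude that $\limsup_{T\to\infty}I(\pm T)\leq C\eps_R$ for all $R$, with $C$ independent of $R$. This proves \eqref{loc}.
\end{proof}

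\begin{proof}[Proof of Theorem \ref{T1}]
\underline{Antithesis}: Let $v:=1+\delta$, and choose a smooth nondecreasing function $\varphi$ with $\varphi=0$ on $(-\infty,0]$ and $\varphi=1$ on $[\delta,\infty)$. If \eqref{unif} fails, there are $b>0$, a sequence of times $T\to\infty$, and nonzero solutions $u^T$ in $\mathcal X$ such that
\[
I_T(T)-I_T(0)\geq b,\qquad I_T(t):=\sum_n\varphi\Big(\frac{\kappa\cdot n-vt}T\Big)h_n(u^T(t)).
\]
We define measures on $\mathcal X_*$ by
\[
\int f\,d\mu_T:=\frac1T\int_0^T\sum_n\varphi'\Big(\frac{\kappa\cdot n-vt}T\Big)f(S_nu^T(t))\,dt .
\]
Then $\int h_0\,d\mu_T\leq C$. For the continuous function $g:=\kappa\cdot J_0-vh_0$, the energy balance \eqref{bal} gives
\[
\int g\,d\mu_T=I_T(T)-I_T(0)+O(1/T)\geq b-O(1/T).
\]

\underline{Passage to the limit}: By \eqref{count}, a subsequence of $\mu_T$ converges vaguely to a Radon measure $\mu$, and $\int h_0\,d\mu\leq C$. Since $\varphi'$ is bounded and Lipschitz continuous, \eqref{count} also shows that $\int f\,d\mu_T$ changes only by $O(1/T)$ if $f\in C_c(\mathcal X_*)$ is composed with a fixed $S_n$ or $\Phi_t$. Hence $\mu$ is invariant under the flow and the shifts.

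By \eqref{small}, the positive part of $g$ is supported in the compact set $\{U_0\geq\rho_0\}$, so its integral converges. The integral of the negative part is lower semicontinuous under vague convergence. It follows that $\int g\,d\mu\geq b>0$, which contradicts Lemma \ref{Lmeas}. This proves \eqref{unif}.

\underline{Concluding arguments}: Given a solution, a unit vector $\kappa$ and $\eps>0$, we choose a site $m$ such that the initial energy in the half-space $\kappa\cdot(n-m)\geq0$ is less than $\eps$. Applying \eqref{unif} to the shifted solution yields
\[
\limsup_{t\to\infty}\sum_{\kappa\cdot n\geq(1+3\delta)t}h_n(t)\leq\eps .
\]
The set $\{|y|\geq1+4\delta\}$ is covered by finitely many half-spaces $\{\kappa\cdot y\geq1+3\delta\}$. As $\eps$ and $\delta$ are arbitrary, we obtain \eqref{cone} for $t\to+\infty$. The case $t\to-\infty$ follows by time reversal.
\end{proof}

\end{document}
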